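\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The TAZRP speed process from Burke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amir, Busani, Gon\c{c}alves and Martin constructed the speed process of the totally asymmetric zero-range process (TAZRP). They proved that its reflection is stationary for the multi-type TAZRP, and that monotone relabellings of it give all the translation-invariant ergodic stationary distributions. We give a short proof of this theorem, including the almost sure existence of the speeds. Beyond standard probability, it uses only Burke's theorem for one $M/M/1$ queue. We also recover their description of a single site, in the following form: the speeds in a column are distributed as the squared running minima of independent uniform variables.
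\end{abstract}

\maketitle

\section{introduction}

Start the totally asymmetric simple exclusion process (TASEP) with particles on the negative sites, holes on the positive sites and a second-class particle in between. Ferrari and Kipnis \cite{FK} found that the rescaled position of this particle is asymptotically uniform over the rarefaction fan. Almost sure convergence came ten years later, in the work of Mountford and Guiol \cite{MG} and of Ferrari and Pimentel \cite{FP}.

Amir, Angel and Valk\'o \cite{AAV} gave every particle its own class, so that each one has a limiting speed. They showed that the resulting \emph{speed process} encodes the equilibria of the multi-type TASEP. Speed processes have since been constructed for the partially asymmetric exclusion process \cite{ACG} and for the stochastic six-vertex model \cite{DH}.

The version for the constant-rate TAZRP is due to Amir, Busani, Gon\c{c}alves and Martin \cite{ABGM}. Their main theorem says that the reflected speed process is an ergodic stationary distribution of the multi-type TAZRP, and that it is the only translation-invariant one up to relabelling. Its proof has three separate parts. Existence of the speeds is imported from the TASEP \cite{MG,FMP}, through a coupling of second-class particles \cite{Gon}. Stationarity is obtained by following an auxiliary sorting process. Uniqueness rests on a multi-type extension of the coupling of Mountford and Prabhakar \cite{MP95}.

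In this paper all three statements come from one comparison. The formula for the current through queues in series is symmetric under reversal of space and time. This turns the position of a particle into the label found at a fixed site and height in a process started in the distant past. The same formula shows that a one-type process of density $\rho$, run over the same period, has a particle at that place if the rescaled label is above a level close to $(1+\rho)^{-2}$, and has none if it is below another such level. When the one-type process is in equilibrium, the presence of the particle does not depend on the starting time, so the rescaled label must converge. When it is a level set of a multi-type configuration, we get uniqueness.

The tools have well-known precedents. The formula for the current is classical; see for example \cite{OY}. The symmetry is the zero-range form of the one in \cite{AAV}, extended by Borodin and Bufetov \cite{BB}; here it is read off from that formula. The closest earlier work to our comparison is the theory of Busemann functions. Cator and Pimentel \cite{CP} used them to prove uniqueness of equilibria and to build multi-class systems for Hammersley's process and the TASEP; see also \cite{BCK}. Their argument uses the limit shape, concentration bounds and coalescence of geodesics. Trapping increments between those of stationary systems is a known alternative to coalescence \cite{Sep}, and comparing equilibria of nearby densities is an idea of Cator and Groeneboom \cite{CG}. Our contribution is to combine these ideas in a way that needs no limit shape, no geodesics, no result on second-class particles and no prior classification of the one-type equilibria.

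Section \ref{sec:main} contains the definitions and statements. Section \ref{sec:current} derives the symmetry and the comparison, and Section \ref{sec:stat} completes the proof of the main theorem. Section \ref{sec:marg}, which is not needed for that proof, computes the law of a column. We do not revisit the results of \cite{ABGM} on two columns and on overtaking.

\section{main results}\label{sec:main}

Let $(N_x)_{x\in\Z}$ be independent rate-one Poisson processes on $\R$, called clocks, and let $N_x(s,t]$ be the number of rings of $N_x$ in $(s,t]$. A configuration of the \emph{one-type TAZRP} is a map $\xi:\Z\to\N_0\cup\{\infty\}$. When $N_x$ rings and $\xi(x)>0$, one particle moves from $x$ to $x+1$, with the convention $\infty\pm1=\infty$. This rule preserves the coordinatewise order of configurations.

The \emph{multi-type TAZRP} has state space
\[
\mathcal Z=\{\eta\in\R^{\Z\times\N_0}:\eta(x,i)\ge\eta(x,i+1)\text{ for all }x,i\}.
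\]
When $N_x$ rings, the bottom label of column $x$ is removed and sorted into column $x+1$. That is, $\eta$ is replaced by $\sigma_x\eta$, which agrees with $\eta$ in the other columns and has
\begin{equation}\label{sigma}
\sigma_x\eta(x,i)=\eta(x,i+1),\qquad
\sigma_x\eta(x+1,i)=\eta(x+1,i)\vee\big(\eta(x,0)\wedge\eta(x+1,i-1)\big),
\end{equation}
where $\eta(x+1,-1)=+\infty$. A label smaller than every label of column $x+1$ leaves that column unchanged, so the rule is defined on all of $\mathcal Z$.

In any bounded time interval, the clocks that do not ring cut $\Z$ into finite blocks. Both processes are therefore well defined, and we write $\Phi_{s,t}$ for the random map that evolves a configuration of either kind from time $s$ to time $t$. Two facts follow at once from \eqref{sigma}.
\begin{enumerate}
\item[(P1)] The map $\Phi_{s,t}$ is continuous on $\mathcal Z$ in the product topology. It commutes with $\eta\mapsto G(\eta)$, the application of a non-decreasing function $G$ to every label.
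\item[(P2)] For each $a$, the level set $\eta^{>a}(x)=\#\{i:\eta(x,i)>a\}$ evolves as a one-type TAZRP with the same clocks. Note that $\eta^{>a}(x)>i$ if and only if $\eta(x,i)>a$.
\end{enumerate}

Let $\eta^*(z,i)=2^{-i}-z$, so that the particle $p_{z,i}$ in place $(z,i)$ outranks those above it and those in the columns to its right. Start from $\eta^*$ at time $0$, and let $X_{z,i}(t)$ be the site of $p_{z,i}$ at time $t$. The \emph{speed process} is the array
\[
U_{z,i}=\lim_{t\to\infty}t^{-1}X_{z,i}(t).
\]
Let $\pi$ be the reflection $(\pi\eta)(x,i)=\eta(-x,i)$, and let $\mu^\pi$ be the law of $\pi U$. As in \cite{ABGM}, \emph{stationary} refers to the dynamics and \emph{ergodic} to the translations of $\Z$. The following is Theorem 1 of \cite{ABGM}, together with the existence and the law of the speeds.

\begin{thm}\label{thm:main}
Almost surely all the limits $U_{z,i}$ exist and lie in $(0,1)$, and
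\[
\PP(U_{z,i}>v)=(1-\sqrt v)^{i+1},\qquad 0\le v\le1.
\]
The law $\mu^\pi$ is an ergodic stationary distribution of the multi-type TAZRP. The translation-invariant ergodic stationary distributions on $\mathcal Z$ are exactly the laws of $G(\pi U)$ with $G:(0,1)\to\R$ non-decreasing.
\end{thm}

\begin{rem}
In \cite{ABGM} the domain of $G$ is written as $\R$. Only its values on $(0,1)$ matter, and it extends to $\R$ whenever the labels are bounded. The domain $(0,1)$ is needed to cover unbounded labels, as in the stationary law given by $G=\log$.
\end{rem}

The second result describes one column.

\begin{thm}\label{thm:col}
Let $Y_0,Y_1,\dots$ be independent and uniform on $(0,1)$. Then
\[
(U_{0,j})_{j\ge0}\eqd\big(\min(Y_0,\dots,Y_j)^2\big)_{j\ge0}.
\]
\end{thm}

This is a compact form of Theorem 3 of \cite{ABGM}; a related structure for Busemann functions appears in \cite{FS}. It gives Theorems 2--4 of \cite{ABGM}, which we collect below. Write $\mathrm{Geom}(\alpha)$ for the law with weights $(1-\alpha)\alpha^{k-1}$, $k\ge1$. The $n$-type TAZRP is the process with labels in $\{-1,\dots,-n-1\}$, where $-k$ stands for type $k$ and $-n-1$ for the absence of a particle.

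\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] The sequence $(U_{0,j})_{j\ge0}$ is a Markov chain. Its distinct values form a Poisson process on $(0,1)$ of intensity $dx/(2x)$. Given these values, the multiplicities are independent, that of $x$ being $\mathrm{Geom}(1-\sqrt x)$.
\item[(b)] Let $f(x)=1-\sqrt x$. For $i<j$ and $1>x_1>x_2>0$,
\[
\PP(U_{0,i}>x_1,\,U_{0,j}>x_2)=f(x_1)^{i+1}f(x_2)^{j-i},\qquad
\PP(U_{0,i}=U_{0,j}\in dx)=\frac{(i+1)f(x)^j}{2\sqrt x}\,dx.
\]
\item[(c)] Take a translation-invariant ergodic stationary distribution of the $n$-type TAZRP in which each of the types $1,\dots,n$ has positive finite density. Let $Q_k$ be the number of particles of type $k$ at site $0$. Then $Q_1,\dots,Q_n$ are independent, and there are $0=\Lambda_0<\Lambda_1<\dots<\Lambda_n<1$ with
\[
\PP(Q_k\ge l)=\frac{\Lambda_k-\Lambda_{k-1}}{1-\Lambda_{k-1}}\,\Lambda_k^{\,l-1},\qquad l\ge1.
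\]
\end{enumerate}
\end{cor}

\section{the current and the TAZRP with a reservoir}\label{sec:current}

\subsection{The current}
Fix a time interval $(s,t]$. For $z\le x$ put
\begin{equation}\label{D}
D_{z,x}=\min\Big\{\sum_{k=z}^xN_k(t_{k-1},t_k]\;:\;s=t_{z-1}\le t_z\le\dots\le t_x=t\Big\}.
\end{equation}
This is non-decreasing in $z$, since the first interval may be empty. Start the one-type process from $\xi$ at time $s$, and let $J_x=J_x(\xi)$ be the number of jumps from $x$ to $x+1$ during $(s,t]$. Write $\xi(z,x]=\sum_{z<k\le x}\xi(k)$.

\begin{lem}\label{lem:current}
$J_x(\xi)=\min_{z\le x}\{D_{z,x}+\xi(z,x]\}$.
\end{lem}

\begin{proof}
Let $j_x(u)$ count the jumps from $x$ during $(s,u]$. Since $j_x(u)\le\xi(x)+j_{x-1}(u)$,
\[
j_x(t)\le N_x(s,t]\qquad\text{and}\qquad j_x(t)\le\xi(x)+j_{x-1}(u)+N_x(u,t]\quad\text{for }s\le u\le t.
\]
If every ring of $N_x$ moves a particle, the first bound is an equality. Otherwise the second is an equality when $u$ is the last ring that finds $x$ empty. Now apply the same bounds to $j_{x-1}(u)$, and so on. This gives $J_x\le D_{z,x}+\xi(z,x]$ for every $z\le x$. Following the equalities gives equality for some $z$, because the first alternative holds at the latest when we reach a clock that does not ring in $(s,t]$.
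\end{proof}

We call any minimiser $z$ in Lemma \ref{lem:current} an \emph{exit point} for $J_x$. The \emph{reservoir at $z$} is the configuration equal to $\infty$ on the sites up to $z$ and to $0$ on the others. For the reservoir at $z$, the lemma gives $J_x=D_{z,x}$ for all $x\ge z$.

\subsection{Labels and positions}
From now on the time interval in $D$ and $J$ is $(-t,0]$. Give every particle of column $z$ the label $-z$, and run the process over this interval:
\[
\eta^\circ(z,i)=-z,\qquad W^t=\Phi_{-t,0}\,\eta^\circ.
\]
By (P2), the labels that are at least $-z$ evolve as the process started from the reservoir at $z$. At time $0$, a site $x>z$ holds $D_{z,x-1}-D_{z,x}$ of them, this being inflow minus outflow. Hence
\begin{equation}\label{W}
W^t(x,i)\ge-z\iff D_{z,x-1}-D_{z,x}>i\qquad(z<x).
\end{equation}

The reflected clocks $\hat N_k(s,u]=N_{-k-1}[-u,-s)$ have the same law as the original ones. We may therefore construct $X$ and $U$ from $\hat N$, and we do so for the rest of the paper.

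\begin{lem}\label{lem:sym}
For each $t>0$, almost surely $W^t(x,i)=X_{-x,i}(t)$ for all $x$ and $i$.
\end{lem}

\begin{proof}
Let $\hat D$ be defined by \eqref{D} from the clocks $\hat N$ on $(0,t]$. Almost surely no clock rings at time $-t$ or $0$. The minimum in \eqref{D} is then attained with no $t_k$ at a ring, so it does not matter which ends of the intervals are closed. Reading the sum backwards gives $\hat D_{a,b}=D_{-b-1,-a-1}$.

Let $a\le b$. The particles of $\eta^*$ in the columns up to $a$ form the reservoir at $a$, so $\hat D_{a,b}$ of them are to the right of $b$ at time $t$. Exactly $\hat D_{a,b}-\hat D_{a-1,b}$ of these come from column $a$. They are the lowest particles of that column, since $p_{a,i+1}$ cannot leave a site that it shares with $p_{a,i}$. Thus
\[
X_{a,i}(t)\ge b+1\iff\hat D_{a,b}-\hat D_{a-1,b}>i.
\]
Put $a=-x$ and $b=-z-1$ and compare with \eqref{W}. For $z<x$ we find that $X_{-x,i}(t)\ge-z$ if and only if $W^t(x,i)\ge-z$. For $z\ge x$ both inequalities hold, because particles move only to the right.
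\end{proof}

The array $W^t$ also controls every other one-type process.

\begin{lem}\label{lem:sandwich}
Let $\xi\in\N_0^\Z$. Let $z'$ be an exit point for $J_{x-1}(\xi)$ and $z$ an exit point for $J_x(\xi)$, and suppose that $z<x$. Then
\[
W^t(x,i)\ge-z'\ \Longrightarrow\ (\Phi_{-t,0}\xi)(x)>i\ \Longrightarrow\ W^t(x,i)\ge-z.
\]
\end{lem}

\begin{proof}
We have $(\Phi_{-t,0}\xi)(x)=\xi(x)+J_{x-1}-J_x$. In Lemma \ref{lem:current}, the point $z'$ gives the exact value of $J_{x-1}$ and an upper bound for $J_x$. The point $z$ gives the exact value of $J_x$ and an upper bound for $J_{x-1}$. In both cases the terms involving $\xi$ cancel, leaving
\[
D_{z',x-1}-D_{z',x}\le(\Phi_{-t,0}\xi)(x)\le D_{z,x-1}-D_{z,x}.
\]
Now use \eqref{W}.
\end{proof}

\section{stationarity and uniqueness of the speed process}\label{sec:stat}

\subsection{One-type equilibria}
For independent Poisson processes $A$ and $S$ on $\R$ with rates $\lambda<\beta$, consider the queue with arrivals $A$ and services $S$. Its length $q$ and its departure process $A\rhd S$ are given by
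\begin{equation}\label{queue}
q(t)=\sup_{s\le t}\{A(s,t]-S(s,t]\},\qquad(A\rhd S)(s,t]=A(s,t]+q(s)-q(t).
\end{equation}
\emph{Burke's theorem} (\cite{Burke}; see \cite[Section 2.1]{Kelly}) states that $A\rhd S$ is a Poisson process of rate $\lambda$, and that its restriction to $(-\infty,t]$ is independent of $q(t)$. The length satisfies $\PP(q(t)>i)=(\lambda/\beta)^{i+1}$.

For $\rho\in(0,\infty)$ put
\[
\lambda(\rho)=\frac{\rho}{1+\rho},\qquad v(\rho)=\lambda'(\rho)=\frac1{(1+\rho)^2},\qquad\text{so that}\quad\lambda(\rho)=1-\sqrt{v(\rho)}.
\]
By Burke's theorem and Kolmogorov's extension theorem, there are Poisson processes $(F_x)_{x\in\Z}$ of rate $\lambda(\rho)$ such that $F_x=F_{x-1}\rhd N_x$ and $F_x$ is independent of $(N_k)_{k>x}$. We call such a family a \emph{$\rho$-equilibrium}. Any countable collection of equilibria can be placed on an extension of our probability space, by taking them conditionally independent given the clocks.

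Let $\zeta_t(x)$ be the length of the queue served by $N_x$. Then $\zeta_t=\Phi_{s,t}\zeta_s$ for all $s<t$, and $F_x$ is the process of jumps from $x$. The queues to the right of $x$ at time $t$ are determined by $F_x$ up to time $t$ and by $(N_k)_{k>x}$, so they are independent of $\zeta_t(x)$. Thus for fixed $t$ the variables $\zeta_t(x)$ are i.i.d.\ with mean $\rho$, and $\PP(\zeta_t(x)>i)=\lambda(\rho)^{i+1}$.

Say that a random sequence $(\xi_n)$ in $\N_0^\Z$ \emph{has density $\rho$} if almost surely, for every $x$,
\[
\sup_{m\ge0}\frac{|\xi_n(x-m,x]-\rho m|}{m+n}\longrightarrow0\qquad(n\to\infty).
\]
We need two examples. The first is a constant sequence $\xi_n=\xi$, where $\xi$ is translation-invariant and ergodic with mean $\rho$; this has density $\rho$ by the ergodic theorem. The second is $\xi_n=\zeta_{-n}$ for a $\rho$-equilibrium. Here Chernoff's bound shows that the quotient exceeds $\epsilon$ with probability at most $2e^{-c(\epsilon)(m+n)}$, which is summable over $m$ and $n$, and the Borel--Cantelli lemma applies.

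\subsection{Convergence}

\begin{lem}\label{lem:exit}
Let $(\xi_n)$ have density $\rho\in(0,\infty)$, and let $x-m_n$ be any exit point for $J_x(\xi_n)$ on the interval $(-n,0]$. Then $m_n/n\to v(\rho)$ almost surely.
\end{lem}

\begin{proof}
Since $\xi_n(x-m_n,x]\le J_x(\xi_n)\le N_x(-n,0]=O(n)$, we have $m_n=O(n)$. Let $(\xi_n')$ have density $r\in(0,\infty)$. Trying the point $x-m_n$ in Lemma \ref{lem:current} for $\xi'_n$ gives
\begin{equation}\label{trial}
J_x(\xi_n')\le J_x(\xi_n)+(r-\rho)m_n+o(n).
\end{equation}
Take $\xi'_n=\zeta_{-n}$ for an $r$-equilibrium, so that $J_x(\xi'_n)=F_x(-n,0]=\lambda(r)n+o(n)$. For $r=\rho$, the bound \eqref{trial} with the two sequences exchanged shows that $J_x(\xi_n)\le\lambda(\rho)n+o(n)$. Substituting this in \eqref{trial}, we get
\[
\lambda(r)-\lambda(\rho)\le(r-\rho)\frac{m_n}{n}+o(1),
\]
almost surely for all rational $r>0$. Letting $r\downarrow\rho$ gives $\liminf m_n/n\ge\lambda'(\rho)$, and letting $r\uparrow\rho$ gives $\limsup m_n/n\le\lambda'(\rho)$.
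\end{proof}

\begin{prop}\label{prop}
Almost surely the limits $V(x,i)=\lim_nW^n(x,i)/n$ exist and lie in $(0,1)$, and $\PP(V(x,i)>v)=(1-\sqrt v)^{i+1}$. If $(\xi_n)$ has density $\rho\in(0,\infty)$, then almost surely, for all $x$ and $i$,
\begin{equation}\label{conv}
\ind\{(\Phi_{-n,0}\xi_n)(x)>i\}\longrightarrow\ind\{V(x,i)>v(\rho)\}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and $i$, and put $w_n=W^n(x,i)/n$ and $v=v(\rho)$. By Lemmas \ref{lem:sandwich} and \ref{lem:exit}, almost surely there are sequences $a_n\to v$ and $b_n\to v$ such that, for all large $n$,
\begin{equation}\label{key}
w_n\ge a_n\ \Longrightarrow\ (\Phi_{-n,0}\xi_n)(x)>i\ \Longrightarrow\ w_n\ge b_n.
\end{equation}
First take $\xi_n=\zeta_{-n}$ for a $\rho$-equilibrium. The middle statement in \eqref{key} is then the event $B_v=\{\zeta_0(x)>i\}$, which is the same for every $n$ and has probability $(1-\sqrt v)^{i+1}$. Consequently
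\[
\liminf w_n\ge v\quad\text{on }B_v,\qquad\limsup w_n\le v\quad\text{off }B_v.
\]
This holds almost surely for all rational $v\in(0,1)$, so none of them lies strictly between $\liminf w_n$ and $\limsup w_n$. Also $\PP(B_v)$ tends to $1$ as $v\downarrow0$ and to $0$ as $v\uparrow1$, so almost surely $\liminf w_n>0$ and $\limsup w_n<1$. Therefore $w_n$ converges to a limit $V(x,i)\in(0,1)$, and
\[
\PP(V(x,i)>v)\le(1-\sqrt v)^{i+1}\le\PP(V(x,i)\ge v).
\]
The middle term is continuous in $v$, so both inequalities are equalities. In particular $V(x,i)\ne v$ almost surely for each fixed $v$. Now \eqref{key}, for a general sequence $(\xi_n)$, gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Speeds.} By Lemma \ref{lem:sym} and Proposition \ref{prop}, $X_{z,i}(n)/n\to V(-z,i)$ almost surely. Since $X_{z,i}(t)$ is non-decreasing in $t$, the convergence holds along real $t$ as well. So the speeds exist, $\pi U=V$, and the one-point laws are as stated.

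\emph{Stationarity.} By (P1) and the invariance of the clocks under time shifts,
\[
\Phi_{0,s}(W^n/n)=n^{-1}\Phi_{-n,s}\,\eta^\circ\eqd W^{n+s}/n\eqd\pi X(n+s)/n.
\]
Letting $n\to\infty$ gives $\Phi_{0,s}V\eqd V$. As $V$ is independent of the rings after time $0$, the law $\mu^\pi$ is stationary. It is translation-invariant and ergodic because $V$ is a function of the i.i.d.\ family $(N_x)$ that commutes with translations. By (P1), the law of $G(V)$ has the same properties for every non-decreasing $G:(0,1)\to\R$.

\emph{Uniqueness.} Let $\eta$ be independent of the clocks, with a translation-invariant ergodic stationary law, and put $\eta_n=\Phi_{-n,0}\eta$. For $a\in\R$ let
\[
\rho_a=\EE\,\eta^{>a}(0)\in[0,\infty],\qquad H(a)=(1+\rho_a)^{-2}\in[0,1].
\]
We claim that almost surely
\begin{equation}\label{levels}
\ind\{\eta_n(x,i)>a\}\longrightarrow\ind\{V(x,i)>H(a)\}.
\end{equation}
If $0<\rho_a<\infty$, this is \eqref{conv} for $\xi_n=\eta^{>a}$, by (P2). If $\rho_a=0$, both sides vanish. If $\rho_a=\infty$, apply \eqref{conv} to the smaller configurations $\eta^{>a}\wedge K$, whose densities are finite and tend to infinity with $K$. Since $V(x,i)>0$ and the one-type dynamics preserves order, the left side of \eqref{levels} tends to $1$, as required.

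Each $\eta_n$ has the law of $\eta$. So \eqref{levels} gives, for every finite family $(x_k,i_k,a_k)$,
\begin{equation}\label{fdd}
\PP\big(\eta(x_k,i_k)>a_k\text{ for all }k\big)=\PP\big(V(x_k,i_k)>H(a_k)\text{ for all }k\big).
\end{equation}
In particular $H(a)=\PP(\eta(0,0)\le a)^2$, so $H$ is a distribution function. Let $G(u)=\inf\{a:H(a)\ge u\}$ for $u\in(0,1)$. Then $G$ is real-valued and non-decreasing, and $G(u)>a$ if and only if $u>H(a)$. Hence \eqref{fdd} says that $\eta\eqd G(V)=G(\pi U)$.
\end{proof}

\begin{rem}
The proof of \eqref{levels} did not use stationarity. It therefore also identifies the long-time limit of the level sets for every translation-invariant ergodic initial law, with no moment assumption.
\end{rem}

\section{marginals of the speed process}\label{sec:marg}

Here we follow the plan of \cite{ABGM}: describe the jumps out of a site, and recover the contents of the site from a rapid burst of jumps. Lemmas \ref{lem:swap} and \ref{lem:fixed} are known, and we include short proofs. The first is the interchangeability coupling of Tsoucas and Walrand \cite{TW}, in the form given by Martin and Prabhakar \cite{MP10}. The second is the multi-type fixed point of \cite{FM,MP10}. The independence that we draw from it is of the kind studied by Shen \cite{Shen}. Using it in place of the induction of \cite{ABGM} gives the continuous-label law directly.

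By \eqref{conv}, every equilibrium of rate $\lambda$ satisfies
\begin{equation}\label{zetaV}
\zeta_0(x)>i\iff V(x,i)>(1-\lambda)^2
\end{equation}
almost surely. The same argument applies at each integer time. So the equilibrium of rate $\lambda$ is almost surely unique, and is a function of the clocks that commutes with translations. We denote it by $(F^\lambda_x)_{x\in\Z}$. The process $F_x^\lambda$ depends only on $(N_k)_{k\le x}$, because this is true of column $x$ of $W^n$.

\begin{lem}\label{lem:swap}
Let $S$ and $N$ be independent Poisson processes of rates $\lambda$ and $1$, where $\lambda<1$. Put $S'=S\rhd N$, let $I=N-S'$ be the unused services, and put $N'=S+I$. Then $(S',N')\eqd(S,N)$. Moreover, for every Poisson process $A$ of rate less than $\lambda$ that is independent of $(S,N)$,
\[
(A\rhd S)\rhd N=(A\rhd N')\rhd S'.
\]
\end{lem}

\begin{proof}
The length $q$ of the queue with arrivals $S$ and services $N$ is a reversible birth-and-death chain. Given $q$, the process $I$ is Poisson of rate $1$ on $\{q=0\}$. Time reversal thus preserves the law of $(q,I)$. It exchanges the up-steps $S$ with the down-steps $S'$, and so exchanges $N=S'+I$ with $N'=S+I$. This proves the first claim.

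By \eqref{queue}, if $A(t)$ is a counting function of $A$, then $\inf_{s\le t}\{A(s)+S(s,t]\}$ is a counting function of $A\rhd S$. Applying this twice, we see that it suffices to prove
\[
\min_{s\le u\le t}\{S(s,u]+N(u,t]\}=\min_{s\le u\le t}\{N'(s,u]+S'(u,t]\}.
\]
Substitute $S'(u,t]=S(u,t]+q(u)-q(t)$ and subtract $S(s,t]-q(t)$ from both sides. They become
\[
\min_{s\le u\le t}\{q(u)+I(u,t]\}\qquad\text{and}\qquad\min_{s\le u\le t}\{q(u)+I(s,u]\}.
\]
These agree if $I$ has no point in $(s,t]$. Otherwise both are zero: take $u$ at the last such point in the first minimum, and just before the first such point in the second.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $0<\lambda_0<\dots<\lambda_j<1$ and $\mathbf F=(F_0^{\lambda_0},\dots,F_0^{\lambda_{j-1}})$. Let $S$ be an independent Poisson process of rate $\lambda_j$. Then, with $\rhd$ acting on each coordinate,
\[
(\mathbf F,F_0^{\lambda_j})\eqd(\mathbf F\rhd S,\,S).
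\]
\end{lem}

\begin{proof}
Let $\theta$ be the law of the right side. Pass all its coordinates through a further independent server $N$ of rate $1$. By Lemma \ref{lem:swap} the output is $((\mathbf F\rhd N')\rhd S',\,S')$. Here $\mathbf F$, $N'$ and $S'$ are independent, and $\mathbf F\rhd N'\eqd\mathbf F\rhd N_1\eqd\mathbf F$ by translation invariance. So the output again has law $\theta$.

Kolmogorov's theorem now gives vectors $(\mathbf A_x)_{x\in\Z}$ of law $\theta$, with $\mathbf A_x=\mathbf A_{x-1}\rhd N_x$ and $\mathbf A_x$ independent of $(N_k)_{k>x}$. By Burke's theorem their coordinates are equilibria of rates $\lambda_0,\dots,\lambda_j$. Equilibria are unique, so $\mathbf A_0=(\mathbf F,F_0^{\lambda_j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:col}]
Let $0<\lambda_0<\dots<\lambda_j<1$ and $\epsilon>0$. Let $E_k$ be the event that $F_0^{\lambda_k}$ has a point in $(k\epsilon,(k+1)\epsilon]$, and let $E=E_0\cap\dots\cap E_j$. In the representation of Lemma \ref{lem:fixed}, the event $E_j$ depends only on $S$ after time $j\epsilon$, while $E_0,\dots,E_{j-1}$ depend only on $\mathbf F$ and $S$ up to that time. By induction on $j$,
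\[
\PP(E)=\prod_{k=0}^j(1-e^{-\lambda_k\epsilon})\sim\epsilon^{j+1}\lambda_0\cdots\lambda_j\qquad(\epsilon\to0).
\]
Let $C$ be the event that $N_0$ rings exactly once in each of these $j+1$ intervals and $N_{-1}$ rings in none. Then $\PP(C)\sim\epsilon^{j+1}$, and $C$ is independent of $V$. As $E$ requires a ring of $N_0$ in each interval, $\PP(E\setminus C)=O(\epsilon^{j+2})$. On $C$, the event $E_k$ occurs exactly when the equilibrium of rate $\lambda_k$ has $\zeta_0(0)>k$. Using \eqref{zetaV} and letting $\epsilon\to0$, we obtain
\[
\PP\big(\sqrt{U_{0,k}}>1-\lambda_k\text{ for }0\le k\le j\big)=\lambda_0\cdots\lambda_j.
\]
The running minima of the $Y_k$ satisfy the same identity, which extends by continuity to $0\le\lambda_0\le\dots\le\lambda_j\le1$. Both random sequences are non-increasing, so these probabilities determine their laws.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
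Let $M_j=\min(Y_0,\dots,Y_j)$. Given $M_0,\dots,M_j$ with $M_j=u$, the next term equals $u$ with probability $1-u$ and is otherwise uniform on $(0,u)$. The distinct values are therefore the partial products of independent uniform variables, and so form a Poisson process of intensity $du/u$. Their multiplicities are conditionally independent and $\mathrm{Geom}(1-u)$. Setting $x=u^2$ gives (a). Part (b) follows from the independence of $M_i$ and $(Y_{i+1},\dots,Y_j)$.

For (c), let $\Lambda_k=\lambda(\rho)$, where $\rho$ is the total density of the types $1,\dots,k$. By \eqref{fdd} and Theorem \ref{thm:col}, the sums $Q_1+\dots+Q_k$ are jointly distributed as
\[
T_k=\min\{j:Y_j\le1-\Lambda_k\},\qquad T_0=0.
\]
Given $T_1,\dots,T_{k-1}$, the variable $Y_{T_{k-1}}$ is uniform on $(0,1-\Lambda_{k-1})$, and the later $Y_j$ are independent of it and i.i.d.\ uniform on $(0,1)$. The event $T_k-T_{k-1}\ge l$ asks that $Y_{T_{k-1}}$ and the next $l-1$ variables all exceed $1-\Lambda_k$. Its conditional probability is the constant stated in (c).
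\end{proof}

\end{document}
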